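\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,booktabs,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clip}{clip}

\title{Contiguous Envy-Free Cake Cutting with Bounded Density Ratios\protect\\
Is Easy for Six Agents and PPAD-Complete for Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of agents at which contiguous $\varepsilon$-envy-free cake cutting becomes intractable, for additive valuations whose densities are bounded above and away from zero.
For six agents with densities in $[1/\Lambda,\Lambda]$, we give a zero-error randomized algorithm that makes $(\Lambda\log(1/\varepsilon))^{O(1)}$ value queries in expectation and, for fixed $\Lambda$, runs in expected polynomial time.
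It also handles monotone non-additive valuations with the corresponding slope bounds.
For every fixed number $n\ge7$ of agents with succinctly described valuations, we prove that the problem is PPAD-complete, even for constant $\Lambda$.
Previously, efficient algorithms were known for at most five agents, and PPAD-completeness for at least thirteen.
Our key ingredient is the dimension of the set of divisions at which all agents are linked by ties: it is at most one for six agents and can be two for seven.
The six-agent problem without any bound on the densities remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}
Cake cutting models the division of a resource, such as a stretch of road or the time on a shared machine, among agents who disagree about the worth of its parts.
The cake is the interval $[0,1]$, and each of $n$ agents has a valuation $V_i$ on its subintervals.
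A contiguous allocation cuts the cake into $n$ intervals and hands one interval $X_i$ to each agent $i$.
It is \emph{$\varepsilon$-envy-free} if
\[
 V_i(X_i)\ge V_i(X_j)-\varepsilon\qquad\text{for all }i,j\in[n].
\]
Such an allocation exists even for $\varepsilon=0$~\cite{Str80,Su99}, but the existence proofs give no efficient way to find it.

Kawase, Roy, and Sanpui~\cite{KRS26} recently proved that finding one is PPAD-complete for additive valuations, even when all densities lie within a factor of two of each other.
Their instances have many agents.
For a fixed number of agents, $O(1/\varepsilon)$ Robertson--Webb queries always suffice~\cite{BN22}, and the question is whether $(\log(1/\varepsilon))^{O(1)}$ queries, or polynomial time for succinctly described valuations, can be achieved.
The answer is positive for three agents~\cite{DQS12,BN22}, for four~\cite{HR25}, and for five~\cite{MS26}.
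Mackenzie and Suzuki~\cite{MS26} showed that seven agents require $\Omega(\varepsilon^{-1/3})$ queries, again with densities bounded above and away from zero.
They also proved UEOPL-hardness for $n\ge7$ and PPAD-completeness for $n\ge13$.

Two gaps remained.
For six agents, the query complexity was only known to lie between $\Omega(\log(1/\varepsilon))$ and $O(1/\varepsilon)$.
For seven to twelve agents, the problem was not known to be complete for any class.

\subsection{Our Results}
We close the second gap, and we close the first for densities bounded above and away from zero.
For $\Lambda\ge1$, call a valuation $V$ \emph{$\Lambda$-regular} if it vanishes on intervals of length zero and
\[
 \frac{|X'|-|X|}{\Lambda}\le V(X')-V(X)\le\Lambda\bigl(|X'|-|X|\bigr)\qquad\text{for all intervals }X\subseteq X'.
\]
An additive valuation is $\Lambda$-regular exactly when it has a density with values in $[1/\Lambda,\Lambda]$.
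The density need not be continuous and may have any number of breakpoints.

\begin{theorem}\label{thm:six}
There is a randomized algorithm that, given $\Lambda$, $0<\varepsilon\le1/2$, and six $\Lambda$-regular valuations, always returns a contiguous $\varepsilon$-envy-free allocation and makes $(2\Lambda\log_2(1/\varepsilon))^{O(1)}$ value queries in expectation.
The valuations need not be additive.
If they are given by polynomial-time evaluation procedures, the expected running time is polynomial in $\Lambda$ and the input length, with $\varepsilon$ in binary.
\end{theorem}

With Robertson--Webb queries, it suffices that the normalized densities of any two agents are pointwise within a factor $\Lambda$ of each other.
Indeed, reparametrizing the cake by the cumulative valuation of one agent makes all valuations $\Lambda$-regular, and a value query on the new cake costs three queries on the old one.

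\begin{theorem}\label{thm:seven}
For every fixed $n\ge7$, computing a contiguous $\varepsilon$-envy-free allocation is PPAD-complete for $n$ normalized additive Lipschitz valuations given by polynomial-time evaluation procedures, with $\varepsilon$ in binary.
The hardness holds even for piecewise-constant densities with values in $[1/\Lambda,\Lambda]$, where $\Lambda$ depends only on $n$.
\end{theorem}

Combining these theorems with the algorithms for at most five agents and the randomized query lower bound of Mackenzie and Suzuki~\cite{MS26} gives a dichotomy.

\begin{corollary}\label{cor:dichotomy}
Fix $n$ and a sufficiently large constant $\Lambda$, and consider $n$ agents with $\Lambda$-regular additive valuations.
If $n\le6$, a contiguous $\varepsilon$-envy-free allocation can be found with $(\log(1/\varepsilon))^{O(1)}$ queries in expectation and in expected polynomial time.
If $n\ge7$, finding one requires $(1/\varepsilon)^{\Omega(1)}$ queries in expectation and is PPAD-complete.
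\end{corollary}

Theorem~\ref{thm:six} does not settle the case of six agents with arbitrary densities, and we do not know how to derandomize it.
It does show that a polynomial lower bound for six agents would need density ratios as large as $(1/\varepsilon)^{\Omega(1)}$.

\subsection{Overview of the Proofs}\label{sec:overview}
For any division of the cake, there are prices for the pieces at which the agents can choose distinct favorite pieces.
If the prices are equal, the division is envy-free.
For six agents, we therefore look for a zero of a Lipschitz map from five cuts to five price differences.
We keep a box on which this map has nonzero degree and repeatedly split it by a hyperplane.
The degree of a part can be computed from a coarse sample wherever the map is far from zero.
A split is thus expensive only if the hyperplane meets many near-zeros.

Suppose first that, at a near-zero, the ties of the agents connect all pieces strongly.
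A counting argument shows that these ties and the position of a single cut determine all five cuts (Lemmas~\ref{lem:flex} and~\ref{lem:rigid}).
Such near-zeros lie along a constant number of Lipschitz curves, which a random hyperplane crosses only a few times.
If the ties form $m$ strong components, then $m$ cuts determine the division.
In this case, however, the prices have $m-1$ degrees of freedom, and choosing them at random removes the extra dimensions (Lemma~\ref{lem:sparse}).
The current box depends on the earlier random choices.
We therefore perturb the prices afresh in every round, and leave them unchanged on the boundary of the box to preserve the degree.

For seven agents, the counting argument fails.
We give linear valuations for which the ties along the cycle $1,3,4,5,7,2,6$ of pieces hold on a whole plane of divisions.
Each of the six cuts is a linear form on this plane.
After a small perturbation of the valuations, envy-freeness forces the vanishing of a planar map that is a sum of six univariate functions, one for each form.
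We show that such sums can encode an arbitrary two-dimensional Brouwer instance (Lemma~\ref{lem:planar}).
Two forms draw a grid, two write a sign on each edge of the grid, and two handle its crossings.

\subsection{Related Work}
The two closest works are~\cite{KRS26} and~\cite{MS26}.
From Kawase, Roy, and Sanpui~\cite{KRS26} we take the device of giving each agent two favored pieces along a cycle and summing the envy inequalities, which forces equal prices under every assignment.
Mackenzie and Suzuki~\cite{MS26} adapted this device to fixed populations and succinct valuations, and our Lemma~\ref{lem:realize} is a version of it.
With seven agents, they encode the problem of finding a crossing of two curves, which Hollender, Maystre, and Risse~\cite{HMR26} proved UEOPL-hard and which is not known to be PPAD-hard.
Their PPAD-hardness proof uses thirteen agents and starts, as ours does, from the problem of Chen and Deng~\cite{CD09}.
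The new parts of our reduction are the use of all six cuts to carry the instance and the planar construction that makes six forms enough.

Deng, Qi, and Saberi~\cite{DQS12} for three agents, and Mackenzie and Suzuki~\cite{MS26} for five, bisect a planar region while preserving a winding number, which they compute using monotonicity along lines.
Five agents are also the subject of~\cite{FHLT26}.
Our algorithm bisects in five dimensions and uses a bound on the number of near-zeros in place of monotonicity.
Bisection guided by the degree is classical~\cite{Ste75,Kea79}, as are equilibrium prices for assignments~\cite{SS71} and their description by shortest paths~\cite{Ara95,HS19}.

Barman and Rathi~\cite{BR22} obtained logarithmic dependence on $1/\varepsilon$ for any number of agents whose densities have monotone likelihood ratios.
For non-monotone valuations, the problem is PPAD-complete for four agents~\cite{HR25} and UEOPL-hard for three~\cite{HMR26}.

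\section{Preliminaries}\label{sec:prelim}
Let $[k]=\{1,\ldots,k\}$.
All norms, distances, and Lipschitz constants refer to the maximum norm.
For $R>0$, let $\clip_R(t)=\min\{R,\max\{-R,t\}\}$.

\subsection{Access to the valuations}
A \emph{value query} returns $V_i([a,b])$ for given $i$, $a$, and $b$.
In the computational model of~\cite{HR25,MS26}, the input consists of procedures that answer these queries at rational points in polynomial time, a Lipschitz bound, and $\varepsilon$ in binary.
For every fixed $n$, finding a contiguous $\varepsilon$-envy-free allocation in this model belongs to PPAD~\cite{DQS12,HR25}; see also~\cite[Proposition~5.1]{MS26}.
Succinct descriptions are needed for hardness, because explicitly listed piecewise-constant densities allow a polynomial-time algorithm for every fixed $n$~\cite{AFGST17}.

\subsection{The degree}
A continuous map $F$ from a box $B\subset\R^d$ to $\R^d$ with no zero on $\partial B$ has an integer degree, which depends only on $F|_{\partial B}$.
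We use the following standard facts.
If the degree is nonzero, then $F$ has a zero.
The degree is invariant under homotopies with no zero on $\partial B$, and it is additive when $B$ is split by a hyperplane containing no zero.
An affine bijection with a zero inside $B$ has degree $\pm1$.
For fixed $d$, the degree of a map that is affine on the simplices of a given triangulation of $\partial B$ is computable in polynomial time, as the signed number of simplices whose images meet a generic ray from the origin.

\subsection{The two-dimensional Brouwer problem}\label{sec:source}
Consider a $2^h\times2^h$ array of cells, colored with $\{0,1,2\}$ by a Boolean circuit.
The bottom row has color $2$, the rest of the left column has color $1$, and all other boundary cells have color $0$.

\begin{theorem}[\cite{CD09}]\label{thm:source}
Finding a $2\times2$ block of cells that contains all three colors is PPAD-complete.
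\end{theorem}

\section{An algorithm for six agents}\label{sec:six}
This section proves Theorem~\ref{thm:six}.
Rounding $\Lambda$ up and decreasing $\varepsilon$, we may assume that $\Lambda$ is an integer and $\varepsilon\le1/(12\Lambda)$.

It is convenient to allow unordered cuts.
For $a\le b$, write $V_i(a,b)=V_i([a,b])$ and $V_i(b,a)=-V_i([a,b])$.
On all of $[0,1]^2$, the function $V_i$ then decreases in its first argument and increases in its second, at rates between $1/\Lambda$ and $\Lambda$.
For $x\in[0,1]^5$, put $x_0=0$ and $x_6=1$, and let $v_{ij}(x)=V_i(x_{j-1},x_j)$ be the value of piece $j$ to agent $i$.
Some piece has $x_j-x_{j-1}\ge1/6$.
Hence,
\begin{equation}\label{eq:boundary}
 \text{if $x_j\le x_{j-1}$ for some $j$, then every assignment has envy at least $\frac1{6\Lambda}$.}
\end{equation}
This applies to every point on the boundary of $[0,1]^5$.
It also shows that an $\varepsilon$-envy-free assignment always has increasing cuts.

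\subsection{Ties determine the cuts}\label{sec:rigid}
Let $H$ be a directed graph on the set $[6]$ of pieces, and let $T_j$ consist of $j$ and its out-neighbors.
Later, $T_j$ will be a set of pieces among which the owner of piece $j$ is nearly indifferent.

A vector $\omega\in\{-1,0,1\}^5$, extended by $\omega_0=\omega_6=0$, describes a motion of the cuts.
Piece $j$ \emph{slides} if $\omega_{j-1}=\omega_j\ne0$.
Every other piece has one of three \emph{types}: it \emph{grows} if $\omega_{j-1}<\omega_j$, \emph{shrinks} if $\omega_{j-1}>\omega_j$, and \emph{rests} if $\omega_{j-1}=\omega_j=0$.
If $\omega\ne0$, some piece grows and some piece shrinks.
We call $\omega\ne0$ a \emph{flex} of $H$ if no $T_j$ contains pieces of two different types.

\begin{lemma}\label{lem:flex}
If $H$ has $m$ strong components, then there is a set $J\subseteq[5]$ with $1\le|J|\le m$ such that no flex of $H$ vanishes on $J$.
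\end{lemma}
\begin{proof}
Consider a flex and a strong component $C$ that contains pieces of $t\ge2$ types.
For $S\subseteq C$, let $N(S)=\{j\in C:T_j\cap S\ne\emptyset\}$.
If $S$ is the set of pieces of one of these types in $C$, then $|N(S)|\ge|S|+1$, because $N(S)$ contains $S$ and some arc enters $S$ from $C\setminus S$.
The sets $N(S)$ of different types are disjoint.
Summing over the types gives the following.
\begin{enumerate}[label=$(*)$,leftmargin=*]
 \item $C$ contains at least $t$ sliding pieces. If it contains exactly $t$, then $|N(S)|=|S|+1$ for each of its types $S$.
\end{enumerate}
In particular, if at most one piece slides, then no component contains two types.

\emph{Case $m=1$.}
We show that $J=\{1\}$ or $J=\{2\}$ works.
Suppose that there are flexes $\omega$ and $\omega'$ with $\omega_1=0$ and $\omega'_2=0$.
Under $\omega$, piece $1$ rests, so all three types occur.
Pieces $1$, $2$, and $6$ do not slide.
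By~$(*)$, the other three pieces slide, and hence $1$, $2$, and $6$ have different types.
Thus, $N(\{1\})$, $N(\{2\})$, and $N(\{6\})$ are disjoint sets of size two.

Under $\omega'$, only pieces $4$ and $5$ can slide.
By~$(*)$, both slide and no piece rests.
Then, pieces $1$ and $2$ have different types, and so do pieces $3$ and $6$.
The type of piece $6$ is therefore $S=\{1,6\}$ or $S=\{2,6\}$.
Now~$(*)$ gives $|N(S)|=3$, whereas the previous paragraph gives $|N(S)|=4$.

\emph{Case $m=2$.}
Take $J=\{1,3\}$.
Under a flex vanishing on $J$, piece $1$ rests and only piece $5$ can slide.
The three types would need three components.

\emph{Case $m=3$.}
We show that $J=\{2,4,5\}$ or $J=\{1,3,5\}$ works.
Under a flex vanishing on either set, no piece slides and piece $6$ rests, so the three types are the three components.
The component of piece $6$ is $\{5,6\}$, $\{1,2,5,6\}$, or $\{3,4,5,6\}$ for the first set, and $\{1,6\}$, $\{1,2,3,6\}$, or $\{1,4,5,6\}$ for the second.
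These lists are disjoint.

\emph{Case $m\ge4$.}
If $m=4$, choose a cut $c$ that bounds a piece whose component is not a singleton, and take $J=[5]\setminus\{c\}$.
Under a flex vanishing on $J$, no piece would slide and this piece would be the only one of its type, which is impossible.
If $m\ge5$, take $J=[5]$.
\end{proof}

Regularity turns this statement about signs into a statement about distances.
A \emph{pattern} is a pair $(\sigma,H)$, where the bijection $\sigma$ assigns piece $\sigma(i)$ to agent $i$.
A point $x$ \emph{fits the pattern within $s$} if $|v_{ij}(x)-v_{ik}(x)|\le s$ for all $i$ and all $j,k\in T_{\sigma(i)}$.

\begin{lemma}\label{lem:rigid}
Let $x$ and $x'$ fit $(\sigma,H)$ within $s>0$, and let $J$ be the set given by Lemma~\ref{lem:flex}.
If $|x_c-x'_c|\le s$ for all $c\in J$, then $\|x-x'\|\le(6\Lambda^2)^4s$.
\end{lemma}
\begin{proof}
Suppose not, and let $\Gamma=6\Lambda^2$.
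Among the five numbers $|x'_c-x_c|$, one is at most $s$ and one exceeds $\Gamma^4s$.
Hence, for some $t\in\{s,\Gamma s,\Gamma^2s,\Gamma^3s\}$, none lies in $(t,\Gamma t]$.
Let $\omega_c$ be $0$ if $|x'_c-x_c|\le t$ and the sign of $x'_c-x_c$ otherwise.
Then, $\omega$ is nonzero and vanishes on $J$.

From $x$ to $x'$, the value of a growing piece to any agent increases by at least $\Gamma t/\Lambda-\Lambda t=5\Lambda t$.
The value of a shrinking piece decreases by at least $5\Lambda t$, and that of a resting piece changes by at most $2\Lambda t$.
The difference between the values of two pieces of different types thus changes by at least $3\Lambda t>2s$.
So no $T_j$ contains two such pieces, and $\omega$ is a flex, contrary to Lemma~\ref{lem:flex}.
\end{proof}

\subsection{Random prices}\label{sec:prices}
For each $x$, fix an assignment $\sigma$ that maximizes $\sum_iv_{i\sigma(i)}(x)$.
Give the arc from $j=\sigma(i)$ to $k$ the length $c(j,k)=v_{ij}(x)-v_{ik}(x)$, the loss of agent $i$ from moving to piece $k$.
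By optimality, there is no negative cycle.
Let $d_x(j,k)$ be the length of a shortest path from $j$ to $k$, and let
\[
 \Pi(x)=\{p\in\R^6:p_j-p_k\le d_x(j,k)\text{ for all }j,k\}.
\]

\begin{lemma}\label{lem:prices}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
 \item\label{P:lip} The number $d_x(j,k)$ is a continuous function of the values $v_{ij}(x)$ and a $24\Lambda$-Lipschitz function of $x$.
 \item\label{P:closed} The set $\Pi(x)$ contains each vector $d_x(\cdot,k)$. It is closed under convex combinations, coordinatewise minima, and adding a constant to all coordinates.
 \item\label{P:ef} If $p\in\Pi(x)$ and $\max_jp_j-\min_jp_j\le\delta$, then $c(j,k)\ge-\delta$ for all $j,k$, that is, $\sigma$ is $\delta$-envy-free.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\ne k$, consider the maps from agents to pieces that use $k$ twice, omit $j$, and use every other piece once.
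Such a map arises from $\sigma$ by moving agents along a path from $j$ to $k$ and along some cycles.
Hence, $d_x(j,k)$ is the largest total value of an assignment minus the largest total value of such a map.
Each $v_{ij}$ is $2\Lambda$-Lipschitz, which gives~\ref{P:lip}.
Part~\ref{P:closed} follows from the triangle inequality and the form of the constraints.
Part~\ref{P:ef} follows from $c(j,k)\ge d_x(j,k)\ge p_j-p_k$.
\end{proof}

\paragraph{Parameters.}
Let $\nu$ be the least positive integer such that
\[
 \gamma=2^{-\nu}\quad\text{and}\quad L=600\Lambda\nu\qquad\text{satisfy}\qquad12L\gamma\le\varepsilon.
\]
Then, $\nu=O(\log(\Lambda/\varepsilon))$, and it suffices to use $L^{O(1)}$ queries in expectation.
A \emph{scale} is a power of two in $[\gamma,1]$.
A \emph{price function} on a box $B\subseteq[0,1]^5$ is a continuous map $p$ with $p(x)\in\Pi(x)$ for all $x\in B$.
We associate with it the map
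\[
 F(x)=\frac1L\bigl(p_2(x)-p_1(x),\ldots,p_6(x)-p_1(x)\bigr).
\]
By Lemma~\ref{lem:prices}\ref{P:ef}, every $x$ with $\|F(x)\|\le6\gamma$ gives an $\varepsilon$-envy-free allocation.

\paragraph{The perturbation.}
Let $p$ be a price function on $B$, and let $\tau(x)=\dist(x,\partial B)$.
For every nonempty proper subset $S$ of $[6]$, draw $\theta_S$ independently and uniformly from the multiples of $\gamma$ in $[0,1]$, and define
\begin{equation}\label{eq:perturb}
 p^S_j(x)=\min\Bigl\{p_j(x)+\tau(x),\ \min_{k\notin S}\bigl(p_k(x)+d_x(j,k)\bigr)\Bigr\},
 \qquad
 p'=p+\frac1{64}\sum_S\theta_S\,(p^S-p).
\end{equation}
Thus, $p^S$ raises the prices in $S$ as far as possible, but by at most $\tau$.
By Lemma~\ref{lem:prices}\ref{P:closed}, each $p^S$ is a price function, and so is the convex combination $p'$.
It agrees with $p$ on $\partial B$, and its Lipschitz constant exceeds that of $p$ by at most $24\Lambda$.
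Let $F'$ be the map associated with $p'$.
The next lemma says that, away from $\partial B$, the near-zeros of $F'$ are on average as sparse as the points of a curve.

\begin{lemma}\label{lem:sparse}
Let $\delta\le t$ be scales.
Let $X$ be a fixed family of points of $B$ with $\tau\ge t$, all in one cube of side $t$, with at most $3^5$ members in any cube of side $\delta$.
Then, the expected number of $x\in X$ with $\|F'(x)\|\le3\delta$ is at most $L^{O(1)}t/\delta$.
\end{lemma}
\begin{proof}
Discard the points for which the event has probability zero.
By Lemma~\ref{lem:prices}\ref{P:ef}, every remaining point satisfies
\begin{equation}\label{eq:nearEF}
 c(j,k)\ge-6L\delta\qquad\text{for all }j,k.
\end{equation}
We first bound the probability for one point in terms of its slacks, and then count the points with given slacks.

\emph{One point.}
Fix $x$, and let $e(j,k)=d_x(j,k)-p_j(x)+p_k(x)$.
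These slacks are nonnegative and satisfy the triangle inequality.
For $s\ge0$, let $G_s$ be the directed graph of the pairs with $e(j,k)\le s$.
Order the pieces as $j_1,\ldots,j_6$ so that, for every $s$, the strong components of $G_s$ are consecutive blocks and all arcs between them point forward.
Such an order is obtained by decreasing $s$ and, whenever a component splits, ordering its parts topologically.
For $2\le h\le6$, let $b_h=\min_{h'<h}e(j_h,j_{h'})$.
If $j_h$ is the first piece of a component of $G_s$, then $b_h>s$.
Hence,
\begin{equation}\label{eq:components}
 \text{$G_s$ has at most $1+|\{h:b_h>s\}|$ strong components.}
\end{equation}
Let $r_h$ be the smallest scale that is at least $\delta$ and at least $\min\{t,b_h\}$, and let $S_h=\{j_h,\ldots,j_6\}$.
The vector $p^{S_h}(x)-p(x)$ vanishes at $j_1,\ldots,j_{h-1}$, and its entry at $j_h$ is $\min\{\tau(x),b_h\}\ge\min\{t,b_h\}$.

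Fix the variables $\theta_S$ of all other sets, and reveal $\theta_{S_2},\ldots,\theta_{S_6}$ in this order.
The event requires $|p'_{j_h}(x)-p'_{j_1}(x)|\le6L\delta$, and this difference is determined once $\theta_{S_h}$ is revealed.
If $r_h>\delta$, the requirement confines $\theta_{S_h}$ to an interval of length $O(L\delta/r_h)$.
Since $\gamma\le\delta/r_h$, its conditional probability is $O(L\delta/r_h)$, a bound that is trivial if $r_h=\delta$.
Therefore,
\begin{equation}\label{eq:probability}
 \Pr\bigl[\|F'(x)\|\le3\delta\bigr]\le L^{O(1)}\prod_{h=2}^6\frac\delta{r_h}.
\end{equation}

\emph{Counting.}
There are at most $(\nu+1)^5$ tuples $(r_2,\ldots,r_6)$.
Fix one, and let $Y\subseteq X$ consist of the points with this tuple.
Let $s_1\ge\cdots\ge s_5$ be its entries in sorted order, and put $s_0=t$ and $s_6=\delta$.
We claim that, for each $m\in[6]$, the points of $Y$ in a cube of side $s_{m-1}$ can be covered by $L^{O(1)}(s_{m-1}/s_m)^m$ cubes of side $s_m$.

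Write $s=s_m$.
We may assume $s<s_{m-1}$, and hence $s<t$.
For $x\in Y$, the inequality $b_h>s$ then implies $r_h>s$, which holds for at most $m-1$ indices $h$.
By~\eqref{eq:components}, $G_s$ has at most $m$ strong components.
If $j$ and $k$ lie in the same one, then
\[
 d_x(j,k)+d_x(k,j)=e(j,k)+e(k,j)\le10s.
\]
So $j$ and $k$ lie on a closed walk of at most ten arcs with total $c$-length at most $10s$.
By~\eqref{eq:nearEF}, each of these arcs has length at most $10s+54L\delta\le64Ls$.
Hence, the graph $H$ of all arcs with $c(j,k)\le64Ls$ has at most $m$ strong components, and $x$ fits $(\sigma,H)$ within $70Ls$.

Split the points by their pattern, of which there are constantly many, and then by their coordinates in the set $J$ of Lemma~\ref{lem:flex}, rounded down to multiples of $s$.
This gives $O((s_{m-1}/s)^m)$ groups.
By Lemma~\ref{lem:rigid}, each has diameter $L^{O(1)}s$, which proves the claim.

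Applying the claim for $m=1,\ldots,6$ gives
\[
 |Y|\le L^{O(1)}\prod_{m=1}^6\Bigl(\frac{s_{m-1}}{s_m}\Bigr)^m=L^{O(1)}\,\frac t\delta\,\prod_{h=2}^6\frac{r_h}\delta.
\]
Multiplying by~\eqref{eq:probability} and summing over the tuples proves the lemma.
\end{proof}

\subsection{The algorithm}\label{sec:algorithm}
The algorithm uses a parameter $M=L^{O(1)}$ with $M\ge(24\Lambda L)^4$, fixed in Lemma~\ref{lem:trial}.
Every map $F$ that it considers is $1$-Lipschitz, as we verify after the description.

\paragraph{Scanning a face.}
A \emph{face} is a four-dimensional axis-parallel box in $[0,1]^5$.
Its \emph{cells} at scale $\delta$ are the parts into which it is cut by the grid of spacing $\delta$ in its four free coordinates.
A cell is \emph{active} if $\|F\|\le2\delta$ at its lowest corner.
To \emph{scan} a face, we start at scale $1$ and repeatedly replace every active cell by its cells at the next smaller scale.
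If more than $M$ cells are active at some scale, the scan \emph{fails}.
If a cell is active at scale $\gamma$, its corner gives an $\varepsilon$-envy-free allocation, and the algorithm stops.
Otherwise, the scan \emph{succeeds}.

A scan examines $O(M\nu)$ cells.
Since $F$ is $1$-Lipschitz, a successful scan gives the following.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
 \item\label{F:tiles} The face is tiled by $O(M\nu)$ known boxes, on each of which some coordinate of $F$ has a constant nonzero sign.
 \item\label{F:cover} For every scale $\delta$, the points of the face with $\|F\|\le\delta$ can be covered by $M$ cubes of side $\delta$.
\end{enumerate}
For~\ref{F:tiles}, take the inactive cells.
For~\ref{F:cover}, observe that every cell of scale at least $\delta$ containing such a point is active.
Both properties are inherited by smaller faces contained in the scanned one.

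\paragraph{Bisection.}
We maintain a box $B$ and a price function $p$ on it, such that $F$ has nonzero degree on $B$ and all ten facets of $B$ satisfy~\ref{F:tiles} and~\ref{F:cover}.
We start with $B=[0,1]^5$ and $p_j(x)=d_x(j,1)$, and scan the facets.
While the longest side of $B$ has length $D>6\gamma$, we perform the following round.
\begin{enumerate}[leftmargin=*]
 \item Draw $p'$ as in~\eqref{eq:perturb}. Independently, draw a uniformly random multiple of $\gamma$ from the middle third of a longest side of $B$. Using $F'$, scan the cross-section of $B$ perpendicular to this side at this position.
 \item If the scan fails, discard these choices and repeat step~1.
 \item Replace $p$ by $p'$, and replace $B$ by one of its two parts on which $F'$ has nonzero degree.
\end{enumerate}
When $D\le6\gamma$, we return a corner of $B$ with its assignment $\sigma$.

Each round shrinks a side to at most $2/3$ of its length, so there are at most $10\nu$ rounds.
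Every price function that occurs therefore has Lipschitz constant at most $24\Lambda(10\nu+1)\le L/2$, and the associated map is $1$-Lipschitz.

\begin{lemma}\label{lem:trial}
For a suitable $M=L^{O(1)}$, each scan in step~1 fails with probability at most $1/2$, whatever the earlier choices were.
\end{lemma}
\begin{proof}
Fix a scale $\delta\le D$.
In each cube of the five-dimensional grid of spacing $\delta$ that meets $B$, fix a representative point of $B$.
Call the cube \emph{low} if $\|F'\|\le3\delta$ at its representative.
Distinct active cells at scale $\delta$ lie in distinct low cubes that meet the cross-section.

We bound the expected number of low cubes.
Assign to each representative $x$ the scale $t\in[\delta,D]$ with $t\le\max\{\tau(x),\delta\}<2t$.
Suppose that its cube is low, and let $\bar x$ be a nearest point of $\partial B$.
Since $F'=F$ on $\partial B$, we have $\|F(\bar x)\|\le3\delta+2t\le8t$.
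By~\ref{F:cover}, or trivially if $8t>1$, the point $x$ thus lies in one of $O(M)$ cubes of side $t$ that do not depend on the new random choices.
Also, $O((D/t)^4)$ cubes of side $t$ cover all points within distance $2t$ of $\partial B$.

We use the smaller of these two covers.
Each of its cubes contains at most $L^{O(1)}t/\delta$ representatives of low cubes with assigned scale $t$, in expectation.
This is trivial for $t=\delta$ and is Lemma~\ref{lem:sparse} for $t>\delta$.
Hence, the expected number of low cubes is at most
\[
 L^{O(1)}\sum_t\frac t\delta\,\min\Bigl\{M,\Bigl(\frac Dt\Bigr)^4\Bigr\}\le L^{O(1)}M^{3/4}\,\frac D\delta,
\]
since the terms decrease geometrically on both sides of $t=DM^{-1/4}$.

The cross-section is independent of $p'$ and meets a given grid cube with probability $O(\delta/D)$.
So the expected number of active cells at scale $\delta$ is at most $L^{O(1)}M^{3/4}$.
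At scales $\delta>D$, there are at most $16$ cells.
By Markov's inequality and a union bound over the $\nu+1$ scales, the scan fails with probability at most $L^{O(1)}M^{-1/4}$.
The exponent of $L$ does not depend on $M$, and we take for $M$ a sufficiently large power of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
We first check the invariant for the initial box.
By~\eqref{eq:boundary} and Lemma~\ref{lem:prices}\ref{P:ef}, we have $\|F\|\ge1/(12\Lambda L)$ on its boundary.
So no cell is active at a scale below $1/(24\Lambda L)$, which exceeds $\gamma$.
The other scales have at most $(24\Lambda L)^4\le M$ cells each, and hence the initial scans succeed.

To find the initial degree, move every valuation linearly to the length measure.
The valuations stay $\Lambda$-regular, so $F$ has no zero on the boundary at any time, and $F$ changes continuously by Lemma~\ref{lem:prices}\ref{P:lip}.
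At the end, $d_x(j,1)=(x_j-x_{j-1})-x_1$, and $F$ is an affine bijection that vanishes at the equal division.
The degree is therefore $\pm1$.

In a round, $F'=F$ on $\partial B$, so the degree and the properties of the old facets are preserved.
After a successful scan, the new facet satisfies~\ref{F:tiles} and~\ref{F:cover}, and one of the two parts has nonzero degree by additivity.
To compute the degree of a part, take the product grid formed by all coordinates of the tiles on its boundary, and triangulate the boundary along this grid.
There are $O((M\nu)^4)$ simplices, each inside one tile.
By~\ref{F:tiles}, the straight-line homotopy from $F'$ to its affine interpolation on these simplices has no zero.
It thus suffices to evaluate $F'$ at the vertices.

The final box contains a zero of $F$, so its corners satisfy $\|F\|\le6\gamma$ and the output is $\varepsilon$-envy-free.
By Lemma~\ref{lem:trial}, each round uses at most two scans in expectation.
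Hence, the algorithm evaluates prices at $L^{O(1)}$ points in expectation, each with coordinates of $O(\nu)$ bits.
One evaluation takes $36$ value queries and at most $10\nu$ applications of~\eqref{eq:perturb}, each of which multiplies a common denominator by $2^{O(\nu)}$.
This gives both the query bound and the time bound.
\end{proof}

\section{PPAD-hardness for seven agents}\label{sec:seven}
This section proves Theorem~\ref{thm:seven} by a reduction from the problem of Theorem~\ref{thm:source}.
Fix $n\ge7$; all constants may depend on $n$.
Section~\ref{sec:planar} encodes the coloring by six univariate functions, Section~\ref{sec:system} turns these into a system of equations in six cuts, and Section~\ref{sec:valuations} builds valuations that enforce the system.

Duplicate the last column of the given array, which creates no new block with three colors.
Identify the cells with the unit squares $[i,i+1]\times[j,j+1]$ for $-1\le i\le I$ and $-1\le j\le J$, where $J$ is even and $I=J+1$ is odd.
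A cell is \emph{even} or \emph{odd} according to the parity of $i+j$.
The \emph{vertices} are the points of $\{0,\ldots,I\}\times\{0,\ldots,J\}$, and the \emph{edges} are the unit grid segments incident to a vertex.
We seek a \emph{trichromatic} vertex, one whose four cells show all three colors.

\subsection{Encoding the coloring by six univariate functions}\label{sec:planar}
Let $N$ be the larger of $I+2$ and a sufficiently large integer constant, and put
\[
 \eta=N^{-4},\qquad\rho=\eta^7,\qquad k=2+\frac1{4N}.
\]
On the plane with coordinates $(u,v)$, consider the linear forms
\[
 \alpha=u+\eta v,\qquad\beta=v+\eta u,\qquad\mu_\pm=2k\beta\pm\alpha,
\]
and define
\begin{equation}\label{eq:plane}
 y^*(u,v)=\frac1N\Bigl(\alpha+\beta,\ \alpha-\beta,\ \frac\alpha k,\ \beta,\ \frac{\mu_-}k,\ \frac{\mu_+}k\Bigr)\in\R^6.
\end{equation}

\begin{lemma}\label{lem:planar}
There are piecewise-linear functions $P_c,Q_c\colon\R\to\R$ for $c\in[6]$, with $P_3=P_4=0$, that are bounded by a constant, $O(N^{29})$-Lipschitz, and computable in time polynomial in the size of the coloring instance, such that $P=\sum_cP_c(y^*_c)$ and $Q=\sum_cQ_c(y^*_c)$ satisfy the following.
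\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
 \item\label{Q:zero} Every point with $|P|\le\rho/2$ and $|Q|\le1/2$ is within distance $1/4$ of a trichromatic vertex.
 \item\label{Q:far} For each sign $\varsigma\in\{-1,1\}$, we have $\varsigma Q\ge1$ if $\varsigma\alpha,\varsigma\beta\ge2N$, and $\varsigma P\ge1/2$ if $\varsigma(\alpha-\beta)\ge N$.
\end{enumerate}
\end{lemma}

The zero set of $P$ will follow the edges, and $Q$ will have a prescribed sign along each edge.
We first define these signs and the terms of $P$ and $Q$.

\paragraph{Signs of the edges.}
Each edge separates an even cell, of color $a$, from an odd cell, of color $b$.
Give it the sign $s(a,b)=1$ if $(a,b)\in\{(0,0),(0,1),(2,0)\}$, and $s(a,b)=-1$ otherwise.
The bottom right cell is even and has color $2$, and the top left cell is odd and has color $1$.
It follows that the edges leaving the rectangle of vertices upward or to the right are positive, and those leaving it downward or to the left are negative.

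For any two colors, $s(a,a)+s(b,b)=s(a,b)+s(b,a)$.
Hence, at a vertex that is not trichromatic, the signs of the two vertical edges have the same sum as those of the two horizontal edges.
Such a vertex is of one of two kinds.
It is \emph{uniform} if its four edges have the same sign.
Otherwise, it is \emph{split}: one quadrant at the vertex is bounded by two positive edges, and the opposite quadrant by two negative edges.
We call these its \emph{marked} quadrants.
Their cells have the same parity.

\paragraph{The grid.}
Let $T(t)=\dist(t,2\Z)$.
Then,
\begin{equation}\label{eq:checker}
 P_0:=T(u+v)-T(u-v)=2\,(-1)^{\lfloor u\rfloor+\lfloor v\rfloor}\min\{\dist(u,\Z),\dist(v,\Z)\}.
\end{equation}
This is immediate on $[0,1]^2$ and extends to the plane by $T(t+1)=1-T(t)$.

\paragraph{The edge terms.}
Since $\alpha$ is slightly tilted, it maps the vertical edges to intervals with disjoint interiors.
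One function of $\alpha$ can therefore store all their signs.
Let $m\colon[0,\infty)\to[0,5]$ interpolate the values $m(\eta^h)=7-h$ for $h=2,\ldots,7$ linearly, and be constant below $\eta^7$ and above $\eta^2$.
It is nondecreasing and $2\eta^{-6}$-Lipschitz, and
\begin{equation}\label{eq:ramp}
 m(\eta t)\ge m(t)-1\qquad(t\ge0).
\end{equation}
For $i\in\{0,\ldots,I\}$ and $|t|\le N$, put
\[
 f(i+\eta t)=s\cdot m\bigl(\eta\dist(t,\{0,\ldots,J\})\bigr),
\]
where $s$ is the sign of a vertical edge containing $(i,t)$, the two outermost edges being prolonged to rays.
Let $f$ vanish at distance at least $2\eta N$ from $\{0,\ldots,I\}$, and interpolate linearly on the remaining intervals.
Define $g$ in the same way from the horizontal edges.
Both functions are $2\eta^{-6}$-Lipschitz and bounded by $5$ in absolute value.

\paragraph{The vertex terms.}
At the vertex $(i,j)$, the form $\mu_\pm$ is within $6\eta N$ of $4j\pm i+j/(2N)$.
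Hence, for each of the two forms, the values at different vertices are at least $1/(3N)$ apart.
Moreover, a vertex can be recovered from any number within $1/(10N)$ of its value by rounding to a multiple of $1/(2N)$.

For each vertex that is not trichromatic, we choose one of the two forms, let $\Delta$ be that form minus its value at the vertex, and define a contribution to $(P,Q)$ for $|\Delta|\le1/(20N)$.
\begin{itemize}[leftmargin=*]
 \item A uniform vertex with sign $s$ uses $\mu_+$ and contributes $(0,2s)$.
 \item A split vertex uses $\mu_+$ if its upper right quadrant is marked, and $\mu_-$ otherwise. It contributes $(-s'\rho,\ 2s\clip_1(\Delta/\rho))$, where $s$ is the sign of its upward edge and $s'$ is the sign of $P_0$ on its marked quadrants.
\end{itemize}
The contribution vanishes for $|\Delta|\ge1/(10N)$ and is interpolated linearly in between.
Let $(\hat P,\hat Q)$ be the sum of all contributions.
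It is a function of $\mu_+$ plus a function of $\mu_-$, and $|\hat P|\le2\rho$ and $|\hat Q|\le4$.
Within distance $3\eta N$ of a vertex, both forms differ from their values at the vertex by at most $18\eta N\le1/(20N)$.
There, only this vertex contributes, and it does so by the formulas above.

\paragraph{The boundary terms.}
For $K\in\{I,J\}$, let $\psi_K$ equal $-20$ below $-0.55$, $0$ on $[-0.45,K+0.45]$, and $20$ above $K+0.55$.
Let $\chi$ equal $-2$ below $-J-0.8$, $0$ on $[-J-0.7,I+0.7]$, and $2$ above $I+0.8$.
Interpolate linearly on the remaining intervals, and set
\[
 P=P_0+\chi(u-v)+\hat P,\qquad
 Q=f(\alpha)+g(\beta)+\psi_I(\alpha)+\psi_J(\beta)+\hat Q.
\]

\begin{proof}[Proof of Lemma~\ref{lem:planar}]
Since $\alpha\pm\beta=(1\pm\eta)(u\pm v)$, every term is a function of one coordinate of $y^*$, and no term of $P$ uses $y^*_3$ or $y^*_4$.
The largest slope with respect to these coordinates is $O(N/\rho)=O(N^{29})$, and one evaluation needs the colors of constantly many cells.
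Part~\ref{Q:far} follows from $|f+g+\hat Q|\le14$ and $|P_0+\hat P|\le1+2\rho$.

For~\ref{Q:zero}, let $w=(u,v)$ satisfy $|P|\le\rho/2$ and $|Q|\le1/2$.
If $\psi_I(\alpha)$ and $\psi_J(\beta)$ had opposite nonzero signs, then $u-v>I+0.9$ or $u-v<-J-0.9$, and hence $|P|\ge1-2\rho$.
So they do not, and neither equals $\pm20$, as otherwise $|Q|\ge6$.
It follows that $w\in[-0.6,I+0.6]\times[-0.6,J+0.6]$.
In this rectangle, $\chi(u-v)>0$ implies $u>I+0.1$ and $v<-0.1$, and then $P_0\ge0.2$ by~\eqref{eq:checker}.
Similarly, $\chi(u-v)<0$ implies $P_0\le-0.2$.
Both contradict $|P|\le\rho/2$.

Hence, $\chi(u-v)=0$ and $|P_0|\le5\rho/2$, so $w$ is within $2\rho$ of its projection $w'$ onto an edge.
Let $s$ be the sign of this edge.
We assume that the edge is vertical, the other case being symmetric.
Write $w'=(i,v)$, let $(i,j)$ be a nearest vertex, and let $t=|v-j|$.
At $w'$, we have $f(\alpha)=s\cdot m(\eta t)$.
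Also, $\beta$ differs by $t$ from its value $j+\eta i$ at the vertex, so $|g(\beta)|\le m(t)$ by the definition of $g$.
Passing from $w'$ to $w$ changes $f(\alpha)+g(\beta)$ by at most $8\rho\eta^{-6}=8\eta$.

Suppose that $t>3\eta N$.
Then, $f(\alpha)=5s$ and $g(\beta)=0$ at $w'$.
At $w$, the term $\psi_I(\alpha)$ vanishes, and $\psi_J(\beta)$ is zero or has sign $s$, by the signs of the outermost edges.
Thus, $sQ\ge5-4-8\eta>1/2$, a contradiction.

So $w$ is within $3\eta N$ of the vertex $(i,j)$, and the terms $\psi_I$ and $\psi_J$ vanish.
Suppose that this vertex is not trichromatic.
We claim that $\hat Q=2s$ at $w$, which is clear if the vertex is uniform.
If it is split, then $|P_0-s'\rho|\le\rho/2$.
By~\eqref{eq:checker}, $w$ lies in a marked quadrant, with $|u-i|\ge\rho/4$ and $|v-j|\ge\rho/4$.
By the choice of the form, $\Delta\ge\rho$ in the upper marked quadrant and $\Delta\le-\rho$ in the lower one.
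Hence, $\hat Q$ is twice the common sign of the two edges bounding the quadrant of $w$, and one of them contains $w'$.
This proves the claim.
By~\eqref{eq:ramp}, we obtain
\[
 sQ\ge m(\eta t)-m(t)+2-8\eta\ge1-8\eta>1/2,
\]
again a contradiction.
\end{proof}

\subsection{A system of equations in six cuts}\label{sec:system}
Let $r=n-6$.
We use two matrices whose columns correspond to the first six cuts and whose rows correspond to the arcs $13,34,45,57,72,26,61$ of a cycle on seven pieces.
We specify them as linear forms in $y\in\R^6$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cll}
 \toprule
 row & $Uy$ & $Ay$\\
 \midrule
 $13$ & $y_3-y_1-y_2$ & $(k-1)\bigl(y_3-\frac1{2k}(y_1+y_2)\bigr)$\\
 $34$ & $y_2-2y_3+y_4$ & $y_2-ky_3+y_4$\\
 $45$ & $y_3-2y_4+y_5$ & $y_3-2y_4+y_5$\\
 $57$ & $y_4-y_5-y_6/r$ & $y_4-\frac14(y_5+y_6)$\\
 $72$ & $y_6/r-y_1+y_2$ & $\frac18\bigl(y_6-(1+\frac1{2k})y_1+(1-\frac1{2k})y_2\bigr)$\\
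 $61$ & $y_1+y_5-y_6$ & $\frac18\bigl(y_1+(\frac k2-\frac14)y_5-(\frac k2+\frac14)y_6\bigr)$\\
 $26$ & $y_1-y_2-y_5+y_6$ & minus the sum of the six rows above\\
 \bottomrule
\end{tabular}
\end{center}
For $n=7$, row $ij$ of $Uy$ is the length of piece $j$ minus that of piece $i$ when the cuts of the equal division are displaced by $y$.
Row $26$ of $Ay$ involves neither $y_3$ nor $y_4$, and for $k=2$ it equals $\frac9{32}(y_1-3y_2-3y_5+y_6)$.
Hence, for large $N$, the matrices $A$ and $U$ have the same sign pattern.
This will allow us to realize $A$ by positive densities.

The columns $A_c$ and $U_c$ lie in the space $Z\subset\R^7$ of vectors with sum zero.
Let $Z_c\subseteq Z$ consist of the vectors that vanish wherever $U_c$ does.
For six vectors in $Z$, we write $\det$ for their determinant after deleting row $26$.

\begin{lemma}\label{lem:linear}
The following hold for all sufficiently large $N$, with constants independent of $N$.
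\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
 \item\label{A:kernel} The kernel of $A$ is the plane~\eqref{eq:plane}, and every $y$ is within $O(\|Ay\|)$ of it.
 \item\label{A:det} The numbers $d_j=\det(U_1,\ldots,U_j,A_{j+1},\ldots,A_6)$ for $2\le j\le6$ have the same sign and are bounded away from zero.
 \item\label{A:forms} There are linear forms $\lambda_P,\lambda_Q$ on $Z$ that vanish on the columns of $A$ and satisfy $\lambda_P(U_2)=\lambda_Q(U_1)=1$ and $\lambda_Q(U_2)=0$. The pair $(\lambda_P,\lambda_Q)$ takes the value $(1,0)$ at some $a_c\in Z_c$ for each $c\in\{1,2,5,6\}$, and the value $(0,1)$ at some $b_c\in Z_c$ for each $c\in[6]$. These forms and vectors are rational, have norm $O(1)$, and are computable in polynomial time.
\end{enumerate}
\end{lemma}
\begin{proof}
Every row of $A$ vanishes on $(ka+b,\ ka-b,\ a,\ b,\ 2b-a,\ 2b+a)$, and the first four rows are independent, also for $k=2$.
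Taking $a=\alpha/(kN)$ and $b=\beta/N$ gives~\ref{A:kernel}.

By continuity, it suffices to prove~\ref{A:det} for $k=2$.
Then, $A_3=U_3$ and $A_4=U_4$, so $d_2=d_3=d_4$.
In the matrices defining $d_4$, $d_5$, and $d_6$, the rows $13$, $34$, and $45$ are those of $U$.
We use them to eliminate $y_2=y_5-3y_1$, $y_3=y_5-2y_1$, and $y_4=y_5-y_1$.
Up to a common nonzero factor, $d_4$, $d_5$, and $d_6$ are then the determinants of the rows $57$, $72$, and $61$ in the variables $y_1,y_5,y_6$:
\[
 \begin{vmatrix}-1&\frac34&-\frac14\\[2pt]-5&1&\frac18\\[2pt]1&\frac3{32}&-\frac5{32}\end{vmatrix}=\frac{11}{256},\qquad
 \begin{vmatrix}-1&0&-\frac14\\[2pt]-5&1&\frac18\\[2pt]1&1&-\frac5{32}\end{vmatrix}=\frac{57}{32},\qquad
 \begin{vmatrix}-1&0&-\frac1r\\[2pt]-5&1&\frac1r\\[2pt]1&1&-1\end{vmatrix}=1+\frac7r.
\]

For~\ref{A:forms}, the vectors $U_1,U_2,A_3,\ldots,A_6$ form a basis of $Z$, and the last four span the column space of $A$, which has dimension four.
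Let $\lambda_Q$ be the coefficient of $U_1$ in this basis.
The rows $72$, $61$, and $26$ of $A$ involve only $y_1,y_2,y_5,y_6$ and vanish on a plane in these variables.
Since the first two are independent, the three rows satisfy a unique linear relation up to scaling.
Let $\lambda_P$ be this relation, scaled so that $\lambda_P(U_2)=1$.
The scaling is possible near $k=2$, where $\lambda_P(w)=(9w_{72}+9w_{61}+w_{26})/8$.

Suppose that a nonzero combination of $\lambda_P$ and $\lambda_Q$ vanishes on $Z_c$.
Its coefficients are then equal on the rows that involve $y_c$.
Subtracting this common value from all coefficients does not change the form on $Z$, and gives a nontrivial relation among the rows of $A$ that do not involve $y_c$.
For $c=1,2,5,6$, these rows are, respectively,
\[
 \{34,45,57\},\qquad\{45,57,61\},\qquad\{13,34,72\},\qquad\{13,34,45\},
\]
and each triple is independent.
So $(\lambda_P,\lambda_Q)$ maps $Z_c$ onto $\R^2$.
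For $c=3$, the rows are $57,72,61,26$, of which only $57$ involves $y_4$.
For $c=4$, they are $13,72,61,26$, of which only $13$ involves $y_3$.
In both cases, the combination must be a multiple of $\lambda_P$.
Hence, $\lambda_Q$ does not vanish on $Z_3$ or $Z_4$, while $\lambda_P$ does.
This gives the vectors $a_c$ and $b_c$ by linear algebra.
The argument also applies to $k=2$, so they can be chosen with bounded norms as $N$ grows.
\end{proof}

Let $R_1=10$ and $R_2=2$.
Let $R_3,\ldots,R_6$ be integer constants, each sufficiently large in terms of the preceding ones.
Put $\kappa=N^{-60}$ and $a_3=a_4=0$.
For $y\in\R^6$, write $z_c=\clip_{R_c}(y_c)$ and $o_c=y_c-z_c$, and define
\begin{equation}\label{eq:system}
 G_c(y_c)=A_cz_c+U_co_c+\kappa\bigl(P_c(z_c)\,a_c+Q_c(z_c)\,b_c\bigr)\in Z_c,
 \qquad G(y)=\sum_{c\in[6]}G_c(y_c).
\end{equation}
Thus, $G_c$ has slope $U_c$ outside $[-R_c,R_c]$ and slope $A_c+O(N^{-31})$ inside.

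\begin{lemma}\label{lem:decoding}
From any rational $y$ with $\|G(y)\|\le N^{-90}$, a trichromatic vertex can be computed in polynomial time.
\end{lemma}
\begin{proof}
We first show that $o_3=\cdots=o_6=0$.
Otherwise, let $j\ge3$ be the largest index with $o_j\ne0$, and let $R=\max_{c<j}R_c$.
Then,
\[
 \sum_{c<j}U_cy_c+A_jz_j+U_jo_j+\sum_{c>j}A_cy_c=O(R),
\]
with a constant that does not depend on the radii.
Applying $w\mapsto\det(U_1,\ldots,U_{j-1},w,A_{j+1},\ldots,A_6)$ gives $d_{j-1}z_j+d_jo_j=O(R)$.
The two terms have the same sign by Lemma~\ref{lem:linear}\ref{A:det}, and $|z_j|=R_j$.
This is impossible if $R_j$ is a sufficiently large multiple of $R$.

Next, applying $\lambda_Q$ and $\lambda_P$ to $G(y)$ gives
\begin{align}
 o_1+\kappa\sum_cQ_c(z_c)&=O(N^{-90}),\label{eq:Q}\\
 o_2+\lambda_P(U_1)\,o_1+\kappa\sum_cP_c(z_c)&=O(N^{-90}).\label{eq:P}
\end{align}
Hence, $o_1$, $o_2$, and $Az$ are $O(\kappa)$.
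By Lemma~\ref{lem:linear}\ref{A:kernel}, $z$ is within $O(\kappa)$ of some point $y^*(u,v)$.
The two sums therefore differ from $Q(u,v)$ and $P(u,v)$ by $O(N^{-31})$.

If $o_1\ne0$ has sign $\varsigma$, then $z_1=10\varsigma$ and $|z_2|\le2$, so $\varsigma\alpha,\varsigma\beta\ge2N$.
By Lemma~\ref{lem:planar}\ref{Q:far}, we have $\varsigma Q\ge1$, contrary to~\eqref{eq:Q}.
So $o_1=0$.
If $o_2\ne0$ has sign $\varsigma$, then $z_2=2\varsigma$, so $\varsigma(\alpha-\beta)\ge N$ and $\varsigma P\ge1/2$, contrary to~\eqref{eq:P}.
So $o_2=0$.

Now $P(u,v)$ and $Q(u,v)$ are $O(N^{-30})$, whereas $\rho=N^{-28}$.
By Lemma~\ref{lem:planar}\ref{Q:zero}, $(u,v)$ is within $1/4$ of a trichromatic vertex.
Since $(kNy_3,Ny_4)$ differs from $(u,v)$ by $O(\eta N)$, rounding it gives this vertex.
\end{proof}

\subsection{From the system to valuations}\label{sec:valuations}
It remains to force $G(y)\approx0$ in every approximately envy-free allocation.
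For this, we use the localization and price arguments of Kawase, Roy, and Sanpui~\cite[Lemmas~6--8]{KRS26}.

\begin{lemma}\label{lem:realize}
There are a constant $B$ and $n$ additive valuations on $[0,nB]$, computable in polynomial time, whose densities are piecewise constant and lie between two positive constants, with the following property.
If $\zeta\le1$ and a contiguous $\zeta$-envy-free allocation has the cuts $cB+y_c$ for $c\in[n-1]$, then $\|G(y_1,\ldots,y_6)\|=O(\zeta)$.
\end{lemma}
\begin{proof}
Let $\pi$ be the cyclic permutation $1\to3\to4\to5\to7\to8\to\cdots\to n\to2\to6\to1$, and put $y_0=y_n=0$.
We define a function $D_i(y)$ for each agent $i$, which will be its value for piece $\pi(i)$ minus its value for piece $i$.

\emph{The differences.}
For $n=7$, let $D_i$ be the entry of $G$ in the row of the arc from $i$ to $\pi(i)$.
For $n>7$, use the same definition for $i\in\{1,2,3,4,6\}$, let $h(y_6)$ be the entry of $G_6(y_6)$ in row $72$, and put
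\begin{align*}
 D_5&=G(y)_{57}+y_7-(r-1)h,&D_7&=rh-2y_7+y_8,\\
 D_n&=G(y)_{72}+y_{n-1}-h,&D_i&=y_{i-1}-2y_i+y_{i+1}\quad(7<i<n).
\end{align*}
In both cases, $\sum_iD_i=0$.
It suffices to show that all $D_i$ are $O(\zeta)$.
Indeed, for $n>7$, the numbers $rh,y_7,\ldots,y_{n-1},0$ then form an arithmetic progression up to $O(\zeta)$, so that $y_7-(r-1)h$ and $y_{n-1}-h$ are $O(\zeta)$.

Let $\ell_j=B+y_j-y_{j-1}$ be the length of piece $j$.
Each $D_i$ is a sum of univariate functions of the variables that occur in $\ell_{\pi(i)}-\ell_i$.
The slope of each function equals the coefficient of its variable in this difference outside $[-R_6,R_6]$.
Inside, it has the same sign and lies within a constant factor of that coefficient.
Hence, there are piecewise-linear functions $\varphi_{ic}$ such that $D_i$ arises from $\ell_{\pi(i)}-\ell_i$ by replacing each $y_c$ with $y_c+\varphi_{ic}(y_c)$.
They are constant on either side of $[-R_6,R_6]$, they are bounded in absolute value by an integer constant $\Phi$, and $1+\varphi_{ic}'$ lies between two positive constants.
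We set $\varphi_{ic}=0$ for the variables that do not occur, and for $c\in\{0,n\}$.

\emph{The valuations.}
Agent $i$ has density $1+\sum_c\varphi'_{ic}(t-cB)$ at the point $t$.
For $j\in\{i,\pi(i)\}$, it has additional density $1$ on an interval centered at $(j-\frac12)B$, of length
\[
 W+\varphi_{ij}(-R_6)-\varphi_{i,j-1}(R_6),\qquad\text{where }W=(4n+6)\Phi.
\]
The value of any interval differs from its length by at most a constant $E$ that does not depend on $B$.
Comparing a shortest and a longest piece from the viewpoint of the owner of the former shows that all lengths differ by at most $2E+1$.
Hence, $|y_c|\le n(2E+1)$ for all $c$.
If $B$ is a sufficiently large constant, agent $i$ therefore values piece $j$ at
\[
 v_{ij}=\ell_j+\varphi_{ij}(y_j)-\varphi_{i,j-1}(y_{j-1})+w_{ij},
\]
where $w_{ij}=W$ for $j\in\{i,\pi(i)\}$ and $|w_{ij}|\le2\Phi$ otherwise.
In particular, $v_{i\pi(i)}-v_{ii}=D_i$.

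\emph{The prices.}
Since $\sum_iD_i=0$, there are numbers $q_j$ with $q_{\pi(i)}-q_i=D_i$ for all $i$.
The difference $q_j-\ell_j$ changes by at most $4\Phi$ in each step along $\pi$.
So, for $j\notin\{i,\pi(i)\}$,
\[
 v_{ij}-v_{ii}\le\ell_j-\ell_i+6\Phi-W=\ell_j-\ell_i-4n\Phi\le q_j-q_i,
\]
and for $j\in\{i,\pi(i)\}$, the two ends of this chain are equal.
If agent $i$ receives piece $\sigma(i)$, then $\zeta$-envy-freeness gives
\[
 q_{\sigma(i)}-q_i\ge v_{i\sigma(i)}-v_{ii}\ge\max\{0,D_i\}-\zeta.
\]
The left-hand sides sum to zero, so $\sum_i\max\{0,D_i\}\le n\zeta$.
Together with $\sum_iD_i=0$, this gives $|D_i|\le n\zeta$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Membership was recalled in Section~\ref{sec:prelim}.
For hardness, rescale the cake of Lemma~\ref{lem:realize} to $[0,1]$ and normalize the valuations.
This changes densities and envy by constant factors, so the valuations are $\Lambda$-regular for a constant $\Lambda$.
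Take $\varepsilon=N^{-91}$, which has polynomially many bits.
By Lemma~\ref{lem:realize}, every $\varepsilon$-envy-free allocation gives a vector $y$ with $\|G(y)\|\le N^{-90}$, and Lemma~\ref{lem:decoding} turns it into a trichromatic vertex.
The theorem follows from Theorem~\ref{thm:source}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
The main remaining question is whether Theorem~\ref{thm:six} holds without regularity.
It would suffice to make the dependence on $\Lambda$ polylogarithmic, since adding a uniform density of order $\varepsilon$ makes every monotone $1$-Lipschitz valuation $O(1/\varepsilon)$-regular.
Lemma~\ref{lem:flex} is purely combinatorial, and the polynomial loss comes from Lemma~\ref{lem:rigid}.
When some densities almost vanish, a cut can travel far while the ties barely change.
The near-zeros can then fill two-dimensional strips, and a random hyperplane need not be cheap to scan.

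Our algorithm uses randomness both for the prices and for the positions of the hyperplanes.
A deterministic version would place the regular six-agent problem in FP.
We have also made no attempt to reduce the exponent in Theorem~\ref{thm:six}, which is large.

Theorem~\ref{thm:seven} bypasses the crossing-curves problem of~\cite{HMR26}, which asks for a zero of a planar map that is a sum of two univariate functions.
Lemma~\ref{lem:planar} shows that six summands, taken along suitable linear forms, give PPAD-hardness.
It would be interesting to find the least number of summands that suffices.

\section*{AI Methodology}
The results and the text of this paper were produced by Claude, an AI model developed by Anthropic.
The proofs have not been formally verified.

\end{document}
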